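\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[toc,title]{appendix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fd}{\mathfrak d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Correlations and condition numbers of resonances in time-reversal invariant chaotic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the local statistics of the complex eigenvalues (resonances) of $H+i\Gamma$, where $H$ is an $N\times N$ GOE matrix and $\Gamma\ge0$ has fixed rank $M$. This is the standard model of a chaotic scatterer with time-reversal symmetry and $M$ open channels. For all $k$ and $M$, arbitrary couplings and any bulk energy, we prove that the joint density of $k$ resonances and their $k\times k$ matrix of eigenvector overlaps converges as $N\to\infty$. The limit is an explicit finite-dimensional integral. For $k=1$ it gives the joint density of the width and the squared condition number (Petermann factor) for any number of channels, with a tail of exponent $-3$. For $k=2$ it shows that the pair correlation at small distance $\delta$ vanishes as $\delta^2$ for one channel, and as $\delta^2\log(1/\delta)$ for two or more. The same limiting point process arises for real Wigner matrices with randomly oriented channels.
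\end{abstract}

\begin{small}
\textbf{Keywords:} resonances, bi-orthogonal eigenvectors, Petermann factor, partial Schur decomposition

\textit{Mathematics Subject Classification:} 60B20, 81Q50
\end{small}

\section{Introduction}
A real symmetric matrix has real eigenvalues and orthogonal eigenvectors. An anti-Hermitian perturbation, even of rank one, generically destroys both properties. This happens when a closed wave system is opened to its surroundings: the energy levels become resonances of finite width, and the corresponding modes overlap.

For a chaotic system with time-reversal symmetry the accepted model \cite{VWZ,SZ} is the complex symmetric matrix
\begin{equation}\label{model}
X=H+i\Gamma,\qquad \Gamma=W\gamma W^T,\qquad \gamma=\diag(\gamma_1,\dots,\gamma_M)>0 .
\end{equation}
Here $H$ belongs to the Gaussian Orthogonal Ensemble (GOE), with density proportional to $e^{-\frac N4\tr H^2}$. The real $N\times M$ matrix $W$ has orthonormal columns, one for each open channel. The eigenvalues $z_n$ of $X$ lie in the upper half-plane $\C_+$. They are the complex conjugates of the poles of the scattering matrix, and we call them resonances. Since $X=X^T$, a right eigenvector $r_n$ determines the bi-orthogonal left eigenvector $l_n^*=r_n^T/(r_n^Tr_n)$. The overlap matrix of Chalker and Mehlig \cite{CM} is therefore
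\begin{equation}\label{overlap}
O_{mn}=(l_m^*l_n)(r_n^*r_m)=\frac{(r_n^*r_m)^2}{(r_m^Tr_m)\,\overline{(r_n^Tr_n)}} .
\end{equation}
Its diagonal entry $O_{nn}\ge1$ is the squared condition number of $z_n$. In optics it is called the Petermann factor, and it multiplies the quantum-limited line width of a laser \cite{SFPB}.

One would like to know the statistics of $z_n$ and $O_{mn}$ on the scale of the level spacing, as $N\to\infty$ with $M$ and $\gamma$ fixed. When time-reversal symmetry is broken, so that $H$ is complex Hermitian, the eigenvalue part of this problem was solved long ago. Fyodorov and Sommers \cite{FS97} found the mean density, and Fyodorov and Khoruzhenko \cite{FK} found all correlation functions; see \cite{FS03} for a review. Mean overlaps were studied in \cite{SFPB,FM}.

Much less is known for the model \eqref{model}, although it is the one relevant to compound nuclei and to ordinary microwave cavities. The approach of \cite{FK} rests on the Harish-Chandra--Itzykson--Zuber formula, which has no counterpart of the same kind for real symmetric matrices. Sommers, Fyodorov and Titov \cite{SFT} derived the mean density by supersymmetry, and their formula has been tested experimentally \cite{Kuhl}. For $M=1$ the joint density of all $N$ eigenvalues is explicit \cite{SZ,Kozhan}, and Li and Valk\'o \cite{LV} have described the limiting process of the related rank-one circular models by a random operator. Non-orthogonality has been treated perturbatively at weak coupling \cite{Poli}, and Fyodorov and Osman \cite{FO} obtained the distribution of $O_{nn}$ for $M=1$. To our knowledge two questions have remained open for general $M$ and general couplings: to find the $k$-point correlation functions with $k\ge2$, and to find the distribution of the overlaps.

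There has been recent progress on a different ensemble, that of complex symmetric matrices with independent complex Gaussian entries \cite{Ham}. Akemann, Fyodorov and Savin \cite{AFS} computed the joint law of one eigenvalue and its eigenvector $r$ by a Kac--Rice method, using the variable $r^Tr$. The pair correlation and the joint eigenvalue density are the subject of \cite{CXLR,XCR}. In that ensemble the anti-Hermitian part is random and of full rank, and those results do not apply to \eqref{model}.

We answer both questions by adapting the method that Fyodorov \cite{F18} and Fyodorov and Tarnowski \cite{FT} used for real eigenvalues of real asymmetric matrices. They split off one eigenvalue by a partial Schur decomposition \cite{EKS}, read its condition number from the decomposition, and average the remaining determinants with Grassmann variables. We split off $k$ eigenvalues at once. The new point is that the real and imaginary parts of $k$ eigenvectors span a real space of dimension $2k$, on which the eigenvalue equation determines $H$ completely. On the orthogonal complement $H$ is an unconditioned GOE matrix. The symmetry of $H$ becomes a pair of triangular systems of equations, which can be solved explicitly.

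\section{Statement of the main results}
Fix a bulk energy $E=2\cos\phi$ with $0<\phi<\pi$, and put
\begin{equation}\label{scal}
\sigma=\sin\phi,\qquad z=E+\frac{\zeta}{N\sigma},\qquad g_c=\frac{\gamma_c+\gamma_c^{-1}}{2\sigma}\ge1,\qquad f_c=\sqrt{g_c^2-1}.
\end{equation}
In the variable $\zeta$ the mean level spacing of $H$ is $\pi$. Channel $c$ is called perfectly coupled if $g_c=1$. For a bounded measurable function $F$ of a $k\times k$ matrix we study
\begin{equation}\label{RN}
R^F_{k,N}(\zeta_1,\dots,\zeta_k)=\E\sum_{n_1,\dots,n_k\ \rm distinct}F\big((O_{n_jn_l})_{j,l=1}^k\big)\prod_{j=1}^k\delta^2\big(\zeta_j-N\sigma(z_{n_j}-E)\big).
\end{equation}
For $F=1$ this is the $k$-point correlation function, and we then omit the superscript.

On $\C^{r}\otimes\C^2\otimes\C^p$ let $\Omega=1_r\otimes\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\otimes1_p$. A matrix $B$ on this space is self-dual if $\Omega B$ is antisymmetric, and then we set $\qdet B=\Pf(\Omega B)/\Pf\Omega$. This polynomial satisfies $(\qdet B)^2=\det B$ and obeys the Schur complement formula.

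Let $\zeta_j=x_j+iy_j\in\C_+$, $1\le j\le k$, be distinct. The limit of \eqref{RN} is an integral over three matrices $a,b,\Lambda$.

The matrix $a$ is complex and of size $M\times k$, with rows $a_c$. Its columns are independent and uniform on the spheres of radii $\sqrt{y_1},\dots,\sqrt{y_k}$, and $\langle\cdot\rangle_a$ denotes the corresponding average. Let $T$ be the upper triangular matrix with $T_{jj}=\zeta_j$ and $T_{jl}=2i(a^*a)_{jl}$ for $j<l$.

The matrix $b$ is complex symmetric and of size $k\times k$. Its diagonal is free. The other entries are given, by induction on $j+l$, by
\begin{equation}\label{rec}
(\zeta_j-\zeta_l)\,b_{jl}=\sum_{m<l}b_{jm}T_{ml}-\sum_{m<j}b_{lm}T_{mj},\qquad j<l .
\end{equation}
These prescriptions say precisely that
\begin{equation}\label{constr}
T-T^*=2i\,a^*a,\qquad bT=T^Tb .
\end{equation}
For invertible $b$ with $\|b\|_\op<1$ put $\fd=\det(1-b^*b)$ and $D=(1-b^*b)^{-1}$. With $t_j$ an eigenvector of $T$ for $\zeta_j$, define
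\begin{gather}
\mathcal E=2\sum_{c=1}^M\Big(g_c\,a_cDa_c^*-f_c\re\big(a_cD\bar b\,a_c^T\big)\Big),\qquad
\mathcal O_{jl}=\frac{(t_l^*t_j)^2}{(t_j^Tb\,t_j)\,\overline{(t_l^Tb\,t_l)}},\label{EO}\\
B_j=\frac{(\zeta_j-T)b^{-1}-(\zeta_j-T^*)\bar b}{2i},\qquad \mathbf B=\bigoplus_{j=1}^k1_2\otimes B_j .\notag
\end{gather}
The matrices $B_j$ are symmetric by \eqref{constr}.

The matrix $\Lambda$ is Hermitian and self-dual of size $4k\times4k$, with $\Lambda^2=1$ and $\tr\Lambda=0$. Such matrices form the Grassmannian $Sp(2k)/(Sp(k)\times Sp(k))$, and $d\Lambda$ is its invariant probability measure. Write $\Lambda=\left(\begin{smallmatrix}\Lambda_+&\Lambda_0\\\Lambda_0^*&-\Lambda_-\end{smallmatrix}\right)$ in $2k\times2k$ blocks, let $Z=\diag(\zeta_1,\dots,\zeta_k)\otimes1_2$, and set
\begin{gather}
\mathcal B=\begin{pmatrix}\mathbf B&0\\0&\overline{\mathbf B}\end{pmatrix}
+\sum_{c=1}^M\begin{pmatrix}
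f_c(g_c-\Lambda_+)^{-1}\otimes a_c^*\bar a_c& i(g_c-\Lambda_+)^{-1}\Lambda_0\otimes a_c^*a_c\\
i(g_c-\Lambda_-)^{-1}\Lambda_0^*\otimes a_c^T\bar a_c& f_c(g_c-\Lambda_-)^{-1}\otimes a_c^Ta_c\end{pmatrix},\label{calB}\\
\Phi=\int d\Lambda\;e^{-\frac i2\tr(\Lambda_+Z-\Lambda_-\bar Z)}\,\qdet\mathcal B\,\prod_{c=1}^M\qdet(g_c-\Lambda_+).\label{Phi}
\end{gather}
The proof will show that the product of the $\qdet$ factors in \eqref{Phi} is a polynomial in $\Lambda$, so there is no singularity when $g_c=1$.

\begin{theorem}\label{main}
Fix $k,M\ge1$, $\gamma>0$ and $|E|<2$. As $N\to\infty$, the density $R^F_{k,N}$ converges to
\begin{equation}\label{Rk}
R_k^F=C_k\prod_{j=1}^k\frac{2^My_j^{M-1}}{(M-1)!}\;
\bigg\langle\int_{\|b\|_\op<1}F(\mathcal O)\,\frac{|\det b|^{2k}}{\fd^{\,M/2+2k+1}}\,e^{-\mathcal E}\,\Phi\;\prod_{j=1}^kd^2b_{jj}\bigg\rangle_a ,
\end{equation}
where
\[
C_k=\frac{4^{k(2k-1)}}{\pi^{2k}}\prod_{j=1}^k\frac{(2j-1)!}{(2k+2j-1)!}.
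\]
The convergence is uniform over $|F|\le1$ and over distinct $\zeta_1,\dots,\zeta_k$ in a compact subset of $\C_+$. Moreover, the point process $\{(N\sigma(z_n-E),O_{nn})\}$ on $\C_+\times[1,\infty)$ converges in law, and its limit is determined by \eqref{Rk}.
\end{theorem}

\begin{remark}
The energy and the couplings enter the limit only through the numbers $g_c$, that is, through the transmission coefficients $2/(1+g_c)$.
\end{remark}

For $k=1$ the formula simplifies considerably. Let $\cP(y,t)$ be the limiting joint density of $\zeta=x+iy$ and $t=O_{nn}-1$ with respect to $dx\,dy\,dt$, and abbreviate
\[
p_M(y,t)=\frac{(2y)^{M+1}}{4\pi(M-1)!}\,\frac{(1+t)^{M/2}}{t^{M/2+3}} .
\]

\begin{corollary}\label{one}(width and condition number) With $\langle\cdot\rangle_v$ the average over uniform unit vectors $v\in\C^M$,
\begin{multline}\label{Pyt}
\cP(y,t)=p_M(y,t)\int_{-1}^1d\lambda\,(1-\lambda^2)\,e^{2\lambda y}\prod_c(g_c-\lambda)\,
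\bigg\langle e^{-\frac{2y}t\sum_c\left((1+t)g_c|v_c|^2-\sqrt{1+t}\,f_c\re v_c^2\right)}\\
\times\bigg[\Big|\sum_c\frac{f_cv_c^2}{g_c-\lambda}-\frac1{\sqrt{1+t}}\Big|^2+(1-\lambda^2)\Big(\sum_c\frac{|v_c|^2}{g_c-\lambda}\Big)^2\bigg]\bigg\rangle_v .
\end{multline}
For each $y>0$, $t^3\cP(y,t)$ has a finite positive limit as $t\to\infty$. The conditional mean of $O_{nn}$ given $\zeta$ converges to $\int_0^\infty(1+t)\cP\,dt\big/\int_0^\infty\cP\,dt$.
\end{corollary}

\begin{corollary}\label{equiv}(equivalent channels) Suppose $g_c=g$ for all $c$. Put $f=\sqrt{g^2-1}$, $\xi=2yf\sqrt{1+t}/t$ and $\mathcal I(\xi)=\Gamma(\frac{M+1}2)(2/\xi)^{\frac{M-1}2}I_{\frac{M-1}2}(\xi)$, where $I_\nu$ is the modified Bessel function. Then
\begin{multline}\label{Peq}
\cP(y,t)=p_M(y,t)\,e^{-2gy(1+1/t)}\int_{-1}^1d\lambda\,(1-\lambda^2)\,e^{2\lambda y}(g-\lambda)^{M-1}\\
\times\bigg[\Big(g+\lambda+\frac{g-\lambda}{1+t}\Big)\mathcal I(\xi)-\Big(\frac{2f}{\sqrt{1+t}}+\frac{(M-1)f^2}{\xi\,(g-\lambda)}\Big)\mathcal I'(\xi)\bigg].
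\end{multline}
For $g=1$ one sets $\mathcal I=1$ and omits the term with $\mathcal I'$.
\end{corollary}

The $\lambda$-integral in \eqref{Peq} is elementary. The case $M=1$ is the one treated in \cite{FO}. Appendix~\ref{A} checks the formula against known limits.

For $k=2$ the theorem reveals a qualitative difference between one channel and several.

\begin{corollary}\label{rep}(repulsion) Fix $\zeta\in\C_+$. There is a constant $0<C<\infty$, depending on $\im\zeta$ and $g_1,\dots,g_M$, such that as $\delta\to0$ in $\C$
\[
R_2(\zeta+\delta,\zeta)\sim\begin{cases}C|\delta|^2,&M=1,\\ C|\delta|^2\log(1/|\delta|),&M\ge2.\end{cases}
\]
\end{corollary}

Such a logarithm is familiar from complex symmetric Gaussian matrices \cite{Ham}. Here we see that an anti-Hermitian part of rank two already produces it.

Finally, the limiting process does not require $H$ to be Gaussian. For a real symmetric random matrix $H$ with eigenvalues $E_n$, let $\lambda_n=N\sigma(E_n-E)$ and $m_N(\zeta)=\sum_n(\zeta-\lambda_n)^{-1}$.

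\begin{corollary}\label{univ}(universality) Let $W$ be Haar distributed and independent of $H$. Assume that
\begin{enumerate}
\item[(a)] $\{\lambda_n\}$ converges in law to the GOE sine process of density $1/\pi$;
\item[(b)] $\lim_{\eta\to\infty}\limsup_{N\to\infty}\mathbb P\big(|m_N(i\eta)-\cot\phi+i|>\epsilon\big)=0$ for every $\epsilon>0$.
\end{enumerate}
Then $\{(N\sigma(z_n-E),O_{nn})\}$ converges in law on $\C_+\times[1,\infty)$ to the process of Theorem~\ref{main}.
\end{corollary}

\begin{remark}
Let the entries of $\sqrt NH$ on and above the diagonal be i.i.d.\ and real, with mean zero, variance one and all moments finite. Then (a) is the fixed-energy universality theorem \cite{BEYY}. Condition (b) follows from the local semicircle law of \cite{GNTT}, which bounds the mean error of the normalized trace of the resolvent at $E+i\eta/N$ by $C/\eta$ for all $\eta$ above a constant. For the GOE the same bound is contained in \cite{BMP}.
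\end{remark}

\section{Derivation of the main results}
Below $N\ge(2k+1)M$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. The points $\zeta_j$ stay in a fixed closed rectangle in $\C_+$, and $z_j$ is related to $\zeta_j$ by \eqref{scal}. Positive constants $C,\epsilon$ may depend on the rectangle and on $k,M,\gamma,E$.

\subsection{Partial Schur decomposition}
An ordered $k$-tuple of simple eigenvalues of $X$ determines, up to the phases of the columns of $Q$, a solution of
\begin{equation}\label{schur}
XQ=Q\tilde T,\qquad Q^*Q=1_k,\qquad \tilde T=E+\frac T{N\sigma}\ \text{ upper triangular}.
\end{equation}
Put $a=(N\sigma\gamma)^{1/2}W^TQ$ and $b=Q^TQ$. Multiplying \eqref{schur} by $Q^*$ and by $Q^T$ gives the two relations \eqref{constr}. The eigenvectors are $Qt_j$, so the overlaps \eqref{overlap} are the numbers $\mathcal O_{jl}$ of \eqref{EO}. We write $X_Q$ for the operator induced by $X$ on $\C^N/\operatorname{ran}Q$.

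We first check that almost surely the spectrum of $X$ is simple and $[Q,\bar Q,W]$ has full column rank for every $k$-tuple. The discriminant of $X$ is a nonzero polynomial in $H$, as one sees by taking $H$ to commute with $\Gamma$. Almost surely no eigenvector of $H$ lies in $\ker W^T$. Hence $\im z_n>0$ and $r_n=(z_n-H)^{-1}Ww_n$ with $w_n\ne0$. Multiply a nontrivial linear relation among $r_1,\bar r_1,\dots,r_k,\bar r_k$ and the columns of $W$ by $\prod_j(z_j-H)(\bar z_j-H)$. By uniqueness of partial fractions, the result is a nontrivial relation among the columns of $[W,HW,\dots,H^{2k}W]$. That matrix has full column rank for a suitable block tridiagonal $H$, hence almost surely.

For $Q$ satisfying this rank condition, take the polar decomposition $[\re Q,\im Q]=VR$, where $V$ is a real $N\times2k$ matrix with orthonormal columns. Then $Q=Vq$, and both $R$ and $q$ are smooth functions of $b$ alone. Also
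\begin{equation}\label{gram}
[q,\bar q]^*[q,\bar q]=\begin{pmatrix}1&\bar b\\b&1\end{pmatrix},\qquad \det R=2^{-k}\fd^{1/2}.
\end{equation}
The matrix $\omega=W^TV$ satisfies $\|\omega\|_\op<1$. It is the unique real solution of $\omega q=(N\sigma\gamma)^{-1/2}a$. Define real matrices $J,\tau$ of size $2k\times2k$, and $\Xi$, by
\[
Jq=iq,\qquad \tau q=qT,\qquad \Xi=\gamma\omega J .
\]
Complete $V$ to an orthogonal matrix $[V,V_\perp]$ and split $H$ into blocks accordingly. As $H$ is real, \eqref{schur} is equivalent to
\begin{equation}\label{blocks}
H_{11}=E+\frac\tau{N\sigma}-\omega^T\Xi,\qquad H_{21}=-V_\perp^TW\Xi .
\end{equation}
There is no condition on $H_{22}$. The blocks \eqref{blocks} contribute
\[
\mathcal A=\tfrac14\|H_{11}\|^2+\tfrac12\tr\Xi^T(1-\omega\omega^T)\Xi
\]
to $\frac14\tr H^2$, and $\mathcal A$ is a function of $(T,a,b)$.

\begin{lemma}\label{finite}
We have
\begin{multline}\label{fin}
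R^F_{k,N}=\kappa_N\prod_{j=1}^k\frac{\pi^My_j^{M-1}}{(M-1)!}\,\bigg\langle\int F(\mathcal O)\,
\frac{\det(1-\omega^T\omega)^{(N-M-2k-1)/2}}{\fd^{\,M/2+1}}\,e^{-N\mathcal A}\\
\times\E_{H_{22}}\prod_{j=1}^k|\det(z_j-X_Q)|^2\;\prod_{j=1}^kd^2b_{jj}\bigg\rangle_a .
\end{multline}
The integral is restricted to $\|b\|_\op<1$ and $\|\omega\|_\op<1$. The constant, given in \eqref{kappa}, satisfies
\[
\kappa_N\sim e^{kN}(8\pi^2\sigma)^{-k}\prod_c(\pi\sigma\gamma_c)^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\Psi=XQ-Q\tilde T$. We work on the open set of triples $(H,Q,\tilde T)$ where the rank condition holds and the $z_j$ are distinct. Equip it with the product of the GOE measure, the Haar probability measure and the Lebesgue measure. The second computation below solves $\Psi=0$ for a subset of the coordinates with nonzero Jacobian. Thus $\Psi$ is a submersion at its zeros, $\delta(\Psi)$ is a well-defined measure, and by the coarea formula it may be integrated in either order.

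First fix $H$. Vary $Q$ by $QA+Q_\perp K$, where $A$ is anti-Hermitian with zero diagonal and $[Q,Q_\perp]$ is unitary. The variation of $Q_\perp^*\Psi$ is $X_QK-K\tilde T$. At $K=0$ the variation of $Q^*\Psi$ is $[\tilde T,A]-d\tilde T$. The Jacobian is therefore $|\Delta(z)|^2\prod_j|\det(z_j-X_Q)|^2$, where $\Delta$ is the Vandermonde determinant. It vanishes unless all $z_j$ are simple eigenvalues. The manifold of frames modulo phases has volume $v_N=\prod_{j=1}^k\pi^{N-j}/(N-j)!$. Consequently the expected sum over $k$-tuples equals the integral against
\begin{equation}\label{KR}
v_N\,\delta(\Psi)\,|\Delta(z)|^2\prod_j|\det(z_j-X_Q)|^2 .
\end{equation}

Now integrate over $H_{11}$ and $H_{21}$ first. Put $Y=Q\tilde T-i\Gamma Q$ and $Y'=[\re Y,\im Y]R^{-1}$, so that $\delta(\Psi)=(\det R)^{-N}\delta(HV-Y')$. The matrix $HV$ contains $n_1=2kN-2k^2+k$ independent Gaussian variables. Of these, $2k$ have variance $2/N$ and the rest have variance $1/N$. Integrating them out replaces $\delta(HV-Y')$ by
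\[
2^{-k}(N/2\pi)^{n_1/2}e^{-N\mathcal A}\,\delta(G),\qquad G=V^TY'-Y'^TV,
\]
where $\delta(G)$ refers to the entries above the diagonal. The map $G\mapsto R^TGR$ on antisymmetric matrices has determinant $(\det R)^{2k-1}$. If $G_{11},G_{12},G_{22}$ are the $k\times k$ blocks of $R^TGR$, then
\begin{align*}
G_{11}+G_{22}+i(G_{12}+G_{12}^T)&=Q^*Y-Y^*Q=\tilde T-\tilde T^*-2iQ^*\Gamma Q,\\
G_{11}-G_{22}+i(G_{12}-G_{12}^T)&=Q^TY-Y^TQ=b\tilde T-\tilde T^Tb .
\end{align*}
Each pair $j<l$ contributes a factor $4$ to this linear change of variables. Hence
\begin{multline*}
\delta(G)=2^{k(k-1)}(\det R)^{2k-1}\prod_j\delta\big(\im z_j-(Q^*\Gamma Q)_{jj}\big)\\
\times\prod_{j<l}\delta^2\big(\tilde T_{jl}-2i(Q^*\Gamma Q)_{jl}\big)\,\delta^2\big((b\tilde T-\tilde T^Tb)_{jl}\big).
\end{multline*}

It remains to find the joint density of $a$ and $b$ for Haar distributed $Q$. The matrix $b$ is a $k\times k$ corner of a matrix from the circular orthogonal ensemble, and has density $c_b\,\fd^{(N-2k-1)/2}$ \cite{FrM}. Given $b$, the frame $V$ is Haar distributed, by orthogonal invariance. So $\omega$ has density $c_\omega\det(1-\omega^T\omega)^{(N-M-2k-1)/2}$ \cite[Section 3.8]{For}. Rescaling by $\sqrt N$ shows that
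\[
c_b\sim2^{-k}(N/\pi)^{k(k+1)/2},\qquad c_\omega\sim(N/2\pi)^{kM}.
\]
Passing from $\omega$ to $a$ gives the factor $(\det R)^{-M}\prod_c(N\sigma\gamma_c)^{-k}$.

Integrate over $\tilde T_{jl}$, $j<l$, and then over $b_{jl}$, $j<l$, at fixed $a$. The system \eqref{rec} is triangular, so the latter integration gives $|\Delta(z)|^{-2}$. This cancels the Vandermonde factor in \eqref{KR}. In the variables $\zeta_j$ the remaining delta functions become $(N\sigma)^{-k}\prod_j\delta(y_j-(a^*a)_{jj})$, and produce the spherical average in \eqref{fin}. By \eqref{gram} the total power of $\fd$ is $\frac12[(N-2k-1)-N+(2k-1)-M]=-M/2-1$. The constant is
\begin{equation}\label{kappa}
\kappa_N=v_Nc_bc_\omega\,2^{k(N+M-k-1)}\Big(\frac N{2\pi}\Big)^{n_1/2}(N\sigma)^{-k}\prod_c(N\sigma\gamma_c)^{-k},
\end{equation}
and Stirling's formula gives its asymptotics.
\end{proof}

\subsection{Product of determinants}
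Let $n=N-2k-M$ and $\Upsilon=(1-\omega\omega^T)^{1/2}$. Introduce the symmetric matrices of size $k+M$
\[
A_j=\begin{pmatrix}2i(B_j+a^*\bar a)&2a^*\gamma^{1/2}\Upsilon\\2\Upsilon\gamma^{1/2}\bar a&z_j-i\Upsilon\gamma\Upsilon\end{pmatrix},\qquad
A_{k+j}=\bar A_j,\qquad \Pi=0_k\oplus1_M .
\]
For a self-dual $4k\times4k$ matrix $\Theta$ define the polynomial
\[
P_N(\Theta)=|\det b|^{2k}\,\qdet\Big(\bigoplus_{j=1}^{2k}1_2\otimes A_j+(\Theta-E)\otimes\Pi\Big).
\]
Let $\Sigma$ be a Hermitian self-dual $4k\times4k$ matrix with density proportional to $e^{-\frac N4\tr\Sigma^2}$, and put $\mathbf z=E+(Z\oplus\bar Z)/(N\sigma)$.

\begin{lemma}\label{dual}
For invertible $b$,
\[
\E_{H_{22}}\prod_{j=1}^k|\det(z_j-X_Q)|^2=(N\sigma)^{-2k^2}\,\fd^{-2k}\;\E_\Sigma\Big[P_N(E-i\Sigma)\,\qdet(\mathbf z-i\Sigma)^n\Big].
\]
\end{lemma}

\begin{proof}
The columns of $\bar Q$ and $V_\perp$ form a basis of $\C^N/\operatorname{ran}Q$. The dual basis consists of the rows of $(1-b\bar b)^{-1}(Q^T-bQ^*)$ and of $V_\perp^T$. From \eqref{schur} and $X^*=\bar X=X-2i\Gamma$ we get
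\[
Q^TX=\tilde T^TQ^T,\qquad Q^*X=\tilde T^*Q^*+2iQ^*\Gamma,\qquad V_\perp^TX\bar Q=2iV_\perp^T\Gamma\bar Q .
\]
Therefore
\[
\fd\,\det(z-X_Q)=\det\begin{pmatrix}
z-\tilde T^T-b(z-\tilde T^*)\bar b+2i\,bQ^*\Gamma\bar Q&2i\,bQ^*\Gamma V_\perp\\
-2iV_\perp^T\Gamma\bar Q&z-H_{22}-iV_\perp^T\Gamma V_\perp\end{pmatrix}.
\]
Since $z-\tilde T^T=b(z-\tilde T)b^{-1}$, we can take $b$ out of the first block row. The factors $2i$ and $-2i$ in the off-diagonal blocks may both be replaced by $2$. Choose $V_\perp$ so that $V_\perp^TW=\binom\Upsilon0$. Then
\begin{equation}\label{quot}
\det(z_j-X_Q)=\frac{\det b}{(N\sigma)^k\,\fd}\,\det\big(A_j\oplus z_j1_n-0_k\oplus H_{22}\big).
\end{equation}

The average is now an instance of the GOE--GSE duality \cite{BH}, whose proof we recall. For symmetric matrices $S_1,\dots,S_{2k}$, the product $\prod_j\det S_j$ equals $\qdet\mathbf S$ with $\mathbf S=\bigoplus_j1_2\otimes S_j$. It is thus the Berezin integral of $\exp(\frac12\psi^T\Omega\mathbf S\psi)$, with a $4k$-component Grassmann vector $\psi_\mu$ for each matrix index $\mu$. Let $\mu,\nu$ run over the indices of $H_{22}$, and put $U_{\mu\nu}=\psi_\mu^T\Omega\psi_\nu$ and $\varrho=\sum_\mu\psi_\mu\psi_\mu^T\Omega$. Then $U$ is symmetric, $\varrho$ is self-dual, and $\tr U^2=-\tr\varrho^2$. Hence
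\[
\E_{H_{22}}e^{-\frac12\tr H_{22}U}=e^{\frac1{4N}\tr U^2}=\E_\Sigma\,e^{\frac i2\tr\Sigma\varrho}=\E_\Sigma\,e^{-\frac i2\sum_\mu\psi_\mu^T\Omega\Sigma\psi_\mu}.
\]
Apply this to the $k$ determinants \eqref{quot} and their conjugates. The Berezin integral factorizes over the first $k+M$ indices and each of the other $n$, which proves the lemma.
\end{proof}

\subsection{Asymptotic analysis}
We need the behaviour of the $\Sigma$-integral, and a bound near $\|b\|_\op=1$.

\begin{lemma}\label{laplace}
Uniformly over bounded $\zeta_j$ and over polynomials $P$ of bounded degree with bounded coefficients,
\[
\E_\Sigma\big[P(E-i\Sigma)\qdet(\mathbf z-i\Sigma)^n\big]
=c_N\Big[e^{2\cot\phi\sum_jx_j}\!\int d\Lambda\,e^{-\frac i2\tr(\Lambda_+Z-\Lambda_-\bar Z)}P(\cos\phi+i\sigma\Lambda)+o(1)\Big],
\]
where $c_N=e^{kN\cos2\phi}N^{2k^2}(2\sigma)^{2k^2+k}\prod_{j=1}^k\frac{(2j-1)!}{(2k+2j-1)!}$.
\end{lemma}

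\begin{proof}
Shift the contour for $\tr\Sigma$ by writing $\Sigma=-S-i\cos\phi$ with $S$ Hermitian. Then $E-i\Sigma=\cos\phi+iS$. Diagonalize $S$. It has $2k$ doubly degenerate eigenvalues $s_j$, the Jacobian is $\Delta(s)^4$, and the eigenvectors are integrated over $Sp(2k)$. The normalizing constant is $\mathcal Z_{2k}(N)$, where Mehta's integral \cite{For} gives, for $\re\nu>0$,
\[
\mathcal Z_r(\nu)=\int_{\R^r}\Delta(s)^4e^{-\frac\nu2\sum s_j^2}ds=(2\pi)^{r/2}\,\nu^{r/2-r^2}\prod_{j=1}^r\frac{(2j)!}2 .
\]
Let $\mathcal F(s)=-\frac12(s+i\cos\phi)^2+\log(\cos\phi+is)$. On the real line $\re\mathcal F$ attains its maximum exactly at $s=\pm\sigma$. There
\[
\mathcal F=\tfrac12e^{\mp2i\phi}\pm i\phi,\qquad \mathcal F'=0,\qquad \mathcal F''=-(1-e^{\mp2i\phi}).
\]
Weyl's inequality for singular values gives $|\qdet(\mathbf z-i\Sigma)|\le\prod_j(|\cos\phi+is_j|+C/N)$. So the region where some $s_j$ lies outside small neighbourhoods of $\pm\sigma$ is exponentially negligible. In the remaining region
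\[
\qdet(\mathbf z-i\Sigma)^n=\prod_j(\cos\phi+is_j)^n\;\exp\Big(\frac1{2\sigma}\tr\big[(\cos\phi+iS)^{-1}(Z\oplus\bar Z)\big]+O(1/N)\Big).
\]
If $p$ of the $s_j$ are near $\sigma$, the contribution before normalization is $O(e^{kN\cos2\phi}N^{k-p^2-(2k-p)^2})$. Only $p=k$ matters. In that case $S\to\sigma\Lambda$, and $(\cos\phi+i\sigma\Lambda)^{-1}=\cos\phi-i\sigma\Lambda$. Laplace's method gives the stated integral times
\[
\binom{2k}k(2\sigma)^{4k^2}e^{kN\cos2\phi}\,\frac{|\mathcal Z_k(N(1-e^{2i\phi}))|^2}{\mathcal Z_{2k}(N)}=c_N .\qedhere
\]
\end{proof}

\begin{lemma}\label{bounds}
Let $(T,a,b)$ satisfy \eqref{constr} with $\|b\|_\op<1$, and put $s=\tr aDa^*$. Then
\begin{equation}\label{loj}
\fd^{-1}\le C(1+s)^C .
\end{equation}
If also $\|\omega\|_\op<1$ and $N$ is large enough, then
\begin{equation}\label{dom}
\det(1-\omega^T\omega)^{(N-M-2k-1)/2}\,e^{-N(\mathcal A-kE^2/2)}\le C(1+\epsilon s/N)^{-\epsilon N}.
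\end{equation}
\end{lemma}

The proof is in Appendix~\ref{B}.

\subsubsection{Correlation functions}
\begin{proof}[Proof of Theorem~\ref{main}]
Insert Lemma~\ref{dual} into \eqref{fin}. The matrix $b$ is invertible for almost every choice of its diagonal, because the solutions of $bT=T^Tb$ are the forms that are diagonal in the basis $t_1,\dots,t_k$.

\emph{The Gaussian weight.} The real matrix $u=(N\sigma\gamma)^{1/2}\omega$ satisfies $uq=a$ and $uJq=ia$, so it does not depend on $N$. Let $u_c$ be its rows, and put $\theta_c=a_cD\bar ba_c^T$. Inverting the Gram matrix \eqref{gram} gives
\begin{equation}\label{uu}
|u_c|^2=2a_cDa_c^*-2\re\theta_c,\qquad |u_cJ|^2=2a_cDa_c^*+2\re\theta_c,\qquad u_cJu_c^T=2\im\theta_c .
\end{equation}
Fix $s_0$. By \eqref{loj}, the matrices $u,J,\tau$ are bounded on $\{s\le s_0\}$. Since $\tr\tau=2\sum_jx_j$, the logarithm of the left side of \eqref{dom} converges uniformly on this set to
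\begin{multline}\label{weight}
-2\cot\phi\sum_jx_j-\sum_c\Big(\frac{|u_c|^2}{2\sigma\gamma_c}+\frac{\gamma_c|u_cJ|^2}{2\sigma}-\cot\phi\;u_cJu_c^T\Big)\\
=-2\cot\phi\sum_jx_j-2\sum_c\big(g_ca_cDa_c^*-\re(\tilde f_c\theta_c)\big).
\end{multline}
Here $\tilde f_c=(\gamma_c^{-1}-\gamma_c)/(2\sigma)-i\cot\phi$, so that $|\tilde f_c|=f_c$. The first term cancels the factor $e^{2\cot\phi\sum x_j}$ in Lemma~\ref{laplace}.

\emph{The polynomial.} Multiply the first $k$ rows of $A_j$ by $b$, and those of $\bar A_j$ by $\bar b$. All entries are then bounded. Since $\qdet^2=\det$, it follows that $P_N$ is bounded on bounded sets of $\Theta,\Upsilon,z_j$, uniformly in $(T,a,b)$. As a polynomial of fixed degree in those variables, it therefore has bounded coefficients. So Lemma~\ref{laplace} applies uniformly. Also, uniformly on $\{s\le s_0\}$, $P_N$ tends to the polynomial $P_\infty$ obtained by setting $\Upsilon=1$ and $z_j=E$.

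We evaluate $P_\infty(\cos\phi+i\sigma\Lambda)$ by eliminating the channel indices. Let $L=1_{2k}\oplus(-1_{2k})$ and $\hat\Lambda=\Lambda_+\oplus\Lambda_-=\frac12(\Lambda L+L\Lambda)$. The matrix $\hat\Lambda$ commutes with $\Lambda$ and $L$. The block of channel $c$ is $G_c=\cos\phi+i\sigma\Lambda-i\gamma_cL$, and $G_c^*G_c=2\sigma\gamma_c(g_c-\hat\Lambda)$. Hence, for almost every $\Lambda$,
\begin{equation}\label{Gc}
2iL-4\gamma_cG_c^{-1}=2i(g_c-\hat\Lambda)^{-1}\begin{pmatrix}\overline{\tilde f_c}&\Lambda_0\\\Lambda_0^*&-\tilde f_c\end{pmatrix}.
\end{equation}
Under $Sp(k)\times Sp(k)$ the matrix $\Lambda$ is conjugate to a sum of $k$ blocks $\left(\begin{smallmatrix}\lambda&\sqrt{1-\lambda^2}\\\sqrt{1-\lambda^2}&-\lambda\end{smallmatrix}\right)\otimes1_2$. Each block contributes $1+\gamma_c^2-2\sigma\gamma_c\lambda$ to $\qdet G_c$, so
\[
\qdet G_c=(2\sigma\gamma_c)^k\qdet(g_c-\Lambda_+).
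\]
Multiplying the rows of $a$ by fixed phases changes neither the law of $a$ nor $T$. We use this to replace $\tilde f_c$ by $f_c$, simultaneously in \eqref{weight} and in the Schur complement of $\bigoplus_cG_c$. By \eqref{Gc}, that Schur complement is then $2i\,\diag(1,-i)\,\mathcal B\,\diag(1,-i)$, with blocks of size $2k^2$. Thus
\[
P_\infty(\cos\phi+i\sigma\Lambda)=4^{k^2}|\det b|^{2k}\qdet\mathcal B\,\prod_c(2\sigma\gamma_c)^k\qdet(g_c-\Lambda_+).
\]

\emph{Passage to the limit.} The constants combine to
\[
\kappa_N\,e^{-kNE^2/2}(N\sigma)^{-2k^2}c_N\,4^{k^2}\prod_c(2\sigma\gamma_c)^k\longrightarrow C_k(2/\pi)^{kM}.
\]
So the integrand of \eqref{fin}, with its constants, converges to that of \eqref{Rk} uniformly on $\{s\le s_0\}$. The right side of \eqref{dom} decreases with $N$. For any $p$ it is therefore at most $C_p(1+s)^{-p}$ once $N$ is large. Together with \eqref{loj}, this bounds both integrands by $C/(1+s)$ everywhere. The domain of $(b_{11},\dots,b_{kk})$ has volume at most $\pi^k$. Letting $s_0\to\infty$ proves \eqref{Rk} with the stated uniformity.

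\emph{Convergence in law.} We have
\begin{equation}\label{K}
\frac{\det(z-X)}{\det(z-H)}=\det(1-iK),\qquad K=\gamma^{1/2}W^T(z-H)^{-1}W\gamma^{1/2}.
\end{equation}
For $\im z<0$ the Hermitian part of $1-iK$ is at least $1$. The continuous argument of \eqref{K} that vanishes at infinity thus lies in $(-M\pi/2,M\pi/2)$. Compare its values at the two ends of the interval $I=E+[-1,1]/(N\sigma)$. We find that the angles subtended by $I$ at the points $z_n$ sum to at most $\pi(\mathcal N_I+M)$, where $\mathcal N_I$ counts the eigenvalues of $H$ in $I$. Hence the rectangle contains at most $C(\mathcal N_I+M)$ rescaled resonances.

Every second point in the superposition of two independent GOE spectra of sizes $N$ and $N+1$, with the same Gaussian weight, forms a GUE spectrum of size $N$ \cite{FR}. So $\mathcal N_I$ is at most one plus twice a GUE count. The latter is a sum of independent Bernoulli variables with bounded mean. The number of resonances in the rectangle therefore has exponential moments bounded uniformly in $N$. The method of moments completes the proof.
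\end{proof}

\subsubsection{One resonance}
\begin{proof}[Proof of Corollaries~\ref{one} and~\ref{equiv}]
For $k=1$ we have $T=\zeta$, $a=\sqrt y\,v$, $B_1=-y\bar b$ and $\mathcal O=|b|^{-2}$. The Grassmannian is the sphere $S^4$. On it $\Lambda_\pm=\lambda1_2$ and $\Lambda_0\Lambda_0^*=(1-\lambda^2)1_2$, and $\lambda$ has density $\frac34(1-\lambda^2)$. From \eqref{calB},
\[
\qdet\mathcal B=y^2\bigg[\Big|\sum_c\frac{f_cv_c^2}{g_c-\lambda}-b\Big|^2+(1-\lambda^2)\Big(\sum_c\frac{|v_c|^2}{g_c-\lambda}\Big)^2\bigg].
\]
Absorb the phase of $b$ into $v$. Then put $b=(1+t)^{-1/2}$, so that $\fd=t/(1+t)$ and $d^2b$ becomes $\pi(1+t)^{-2}dt$. With $C_1=2/(3\pi^2)$ this gives \eqref{Pyt}, and the tail follows by dominated convergence. For $k=1$ the matrix $A_1$ does not contain $b^{-1}$. Hence $P_N/|b|^2$ has bounded coefficients, and the proof of Theorem~\ref{main} also covers $F(\mathcal O)=\mathcal O$. This proves the convergence of the conditional mean.

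For equivalent channels, $v$ enters only through $\theta=v^Tv$. The square bracket in \eqref{Pyt}, multiplied by $g-\lambda$, equals
\[
g+\lambda+\frac{g-\lambda}{1+t}-\frac{2f\re\theta}{\sqrt{1+t}}-\frac{f^2(1-|\theta|^2)}{g-\lambda}.
\]
For $M\ge2$ the density of $\theta$ is proportional to $(1-|\theta|^2)^{(M-3)/2}$. For $M=1$ it is uniform on the unit circle. In both cases $\langle e^{\xi\re\theta}\rangle=\mathcal I(\xi)$ by Poisson's integral for $I_\nu$. Moreover $\langle(1-|\theta|^2)e^{\xi\re\theta}\rangle=(M-1)\mathcal I'(\xi)/\xi$. This is trivial for $M=1$, and follows by integration by parts in $\re\theta$ for $M\ge2$. Formula \eqref{Peq} follows.
\end{proof}

\subsubsection{Two close resonances}
\begin{proof}[Proof of Corollary~\ref{rep}]
Let $\mathcal W=|\det b|^4\fd^{-M/2-5}e^{-\mathcal E}\Phi$, extended by zero to $\|b\|_\op\ge1$. The proof of Theorem~\ref{main} shows that $0\le\mathcal W\le C/(1+s)$. With \eqref{loj}, it follows that $\mathcal W$ is continuous wherever $\det b\neq0$.

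For $k=2$, equation \eqref{rec} reads $\delta\,b_{12}=T_{12}b_{11}$. Write its solutions as $(b_{11},b_{12})=\beta(\delta,T_{12})/(|\delta|^2+|T_{12}|^2)^{1/2}$ with $\beta\in\C$. Up to a factor with a positive limit, $R_2$ equals
\begin{equation}\label{R2}
|\delta|^2\Big\langle\frac{\mathcal J}{|\delta|^2+|T_{12}|^2}\Big\rangle_a,\qquad \mathcal J=\int\mathcal W\,d^2\beta\,d^2b_{22}\le C .
\end{equation}
If $\delta\to0$, $\delta/T_{12}\to0$ and $a\to a^0$, then by dominated convergence $\mathcal J\to\mathcal J_0(a^0)$. Here $\mathcal J_0$ is the integral of $\mathcal W$ over the plane $b_{11}=0$, at $\zeta_1=\zeta_2=\zeta$.

We claim that $\mathcal J_0>0$. Put $y=\im\zeta$. At $\zeta_1=\zeta_2$ the exponential in \eqref{Phi} is $e^{y\tr\Lambda_+}$. If $b$ is replaced by $\rho b$ with $\rho>0$, then $\Phi$ is a Laurent polynomial in $\rho$ with leading term
\[
\rho^8y^8|\det b|^4\int d\Lambda\,e^{y\tr\Lambda_+}\prod_c\qdet(g_c-\Lambda_+)>0 .
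\]
So $\Phi$ is real analytic and not identically zero on the connected set $\{b_{11}=0,\ b_{12}\ne0\}$. It is nonnegative where $\|b\|_\op<1$, as a limit of nonnegative values. The claim follows.

If $M=1$, then $|T_{12}|\to2y$, and \eqref{R2} gives the first assertion. If $M\ge2$, then $\vartheta=T_{12}/(2i\sqrt{y_1y_2})$ has density $\frac{M-1}\pi(1-|\vartheta|^2)^{M-2}$ on the unit disc. Hence
\[
\big\langle(|\delta|^2+|T_{12}|^2)^{-1}\big\rangle_a\sim\frac{M-1}{2y^2}\log\frac1{|\delta|}.
\]
For each fixed $p>1$, the regions $|\vartheta|<p|\delta|$ and $|\vartheta|>1/p$ contribute only $O(1)$. Letting $p\to\infty$ after $\delta\to0$, we may replace $\mathcal J$ in \eqref{R2} by the average of $\mathcal J_0$ over matrices $a$ with orthogonal columns. That average is positive.
\end{proof}

\subsubsection{Universality}
The last argument follows the treatment of random Herglotz functions by Aizenman and Warzel \cite{AW}.

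\begin{proof}[Proof of Corollary~\ref{univ}]
In an eigenbasis of $H$, the rows of $W$ may be represented as $N^{-1/2}w_n^TS_N$. Here the $w_n$ are independent standard Gaussian vectors in $\R^M$, and $S_N=(N^{-1}\sum_nw_nw_n^T)^{-1/2}\to1$ in probability. The matrix in \eqref{K} is then $K=\sigma\gamma^{1/2}S_N\mathcal K_NS_N\gamma^{1/2}$, where
\[
\mathcal K_N(\zeta)=\sum_n\frac{w_nw_n^T}{\zeta-\lambda_n}
=\sum_{|\lambda_n|\le\eta^2}\Big(\frac{w_nw_n^T}{\zeta-\lambda_n}-\frac1{i\eta-\lambda_n}\Big)+\cot\phi-i+\mathcal R
\]
and
\[
\mathcal R=\big(m_N(i\eta)-\cot\phi+i\big)+\sum_{|\lambda_n|>\eta^2}\frac{w_nw_n^T-1}{\zeta-\lambda_n}+\sum_{|\lambda_n|>\eta^2}\Big(\frac1{\zeta-\lambda_n}-\frac1{i\eta-\lambda_n}\Big).
\]
Let $\chi=\sum_{|\lambda_n|>\eta^2}\lambda_n^{-2}\le2\eta^{-2}|\im m_N(i\eta^2)|$. On a fixed disc in $\C$, the second term of $\mathcal R$ is analytic and has conditional second moment $O(\chi)$ given $H$. The third term is $O(\eta\chi)$. By (b) and Cauchy's formula, $\mathcal R\to0$ in probability, uniformly on compact sets, as $N\to\infty$ and then $\eta\to\infty$.

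By (a), the truncated sums converge in law, jointly for finitely many values of $\eta$. Their limits are Cauchy in probability as $\eta\to\infty$, by the bound on $\mathcal R$. Hence $K$ converges in law, locally uniformly on $\C_+$, to a limit that is the same for all ensembles satisfying (a) and (b), including the GOE. This limit is meromorphic on $\C$ and real symmetric on $\R$. In particular $\det(1-iK)\not\equiv0$.

By \eqref{K} and Hurwitz's theorem, the rescaled resonances converge to the zeros of $\det(1-iK)$ in $\C_+$. These zeros are almost surely simple, since by Theorem~\ref{main} their second factorial moment measure has a density. Finally,
\[
(1+iK)(1-iK)^{-1}=1+2i\gamma^{1/2}W^T(z-X)^{-1}W\gamma^{1/2}.
\]
At a simple eigenvalue, the residue of this function in the variable $\zeta$ is $2i\,aa^T/b$, in the notation of \eqref{schur} with $k=1$. Its norm is $2y\sqrt{O_{nn}}$. Residues at simple zeros of $\det(1-iK)$ converge with $K$, so the $O_{nn}$ converge jointly with the resonances.
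\end{proof}

\begin{appendices}
\section{Comparison with known limits}\label{A}
These checks are not used in the proofs. At perfect coupling, \eqref{Peq} with $\mu=1-\lambda$ becomes
\[
\cP(y,t)=p_M(y,t)\,e^{-2y/t}\int_0^2(2-\mu)\,\mu^Me^{-2y\mu}\Big(2-\mu+\frac\mu{1+t}\Big)d\mu .
\]
For $M=2$, integrating over $y$ and then over $t$ gives
\[
\frac3{4\pi}\int_0^2\Big(\frac{2\mu(2-\mu)}3+\frac{(2-\mu)^2}6\Big)d\mu=\frac1\pi,
\]
which is the level density of $H$. For any $M$, as $y\to\infty$ with $t/y$ fixed, $\cP\sim\frac M\pi t^{-3}e^{-2y/t}$. This is the inverse gamma shape found for complex Ginibre matrices \cite{BD,F18}. Its $t$-integral $M/(4\pi y^2)$ has the $y^{-2}$ decay characteristic of perfect coupling \cite{FS97,SFT}.

For weak coupling take $M=1$ and let $g\to\infty$ with $gy$ and $g^2t$ fixed. The large-argument expansions of $I_0$ and $I_1$ give
\[
\cP(y,t)\sim\frac{4y^2}{3\pi}\,\frac{e^{-gy}}{\sqrt{4\pi gy}}\,\frac{e^{-y/(gt)}}{t^3}\Big(\frac1g+\frac t{2y}\Big).
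\]
The $t$-integral of the right side is $\pi^{-1}\sqrt{g/(\pi y)}\,e^{-gy}$, the Porter--Thomas law.

\section{Proof of Lemma~\ref{bounds}}\label{B}
\begin{proof}[Proof of \eqref{loj}]
Consider all triples $(T,a,b)$ satisfying \eqref{constr}, with $b$ symmetric, $\|b\|_\op\le1$, and $T$ upper triangular with diagonal in the rectangle. They form a compact semialgebraic set. We show first that $\fd^{-1}$ is bounded on its subset $\{\|b\|_\op<1,\ s\le s_0\}$.

On that subset $a^*a\le s_0(1-b^*b)$. If $\fd^{-1}$ were unbounded, there would be a limit triple for which $\mathcal U=\ker(1-b^*b)$ is nonzero and $a$ vanishes on $\mathcal U$. Then $T=T^*$ on $\mathcal U$. The map $v\mapsto v'=\overline{bv}$ is an involution of $\mathcal U$, and for $v\in\mathcal U$
\[
bTv=T^Tbv=\overline{T^*v'}=\overline{Tv'} .
\]
Thus $|Tv'|=|bTv|\le|Tv|$. Exchanging $v$ and $v'$ gives equality, so $Tv\in\mathcal U$. Therefore $T$ has a unit eigenvector $v\in\mathcal U$. Its eigenvalue has imaginary part $|av|^2=0$, a contradiction.

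The supremum of $\fd^{-1}$ over $\{s\le s_0\}$ is thus a finite, nondecreasing, semialgebraic function of $s_0$. Such a function grows at most polynomially \cite[Section 2.6]{BCR}.
\end{proof}

\begin{proof}[Proof of \eqref{dom}]
Put $h=H_{11}-E$, $\ell=-\log\det(1-\omega\omega^T)$ and
\[
\mathcal H=\tfrac14\|h\|^2+\tfrac12\tr\Xi^T(1-\omega\omega^T)\Xi+\tfrac12\ell .
\]
We claim that
\begin{equation}\label{trace}
|\tr h|\le\mathcal H+C/N .
\end{equation}
Choose an orthonormal basis $e_1,\dots,e_{2k}$ of $\C^{2k}$ in which $\tau$ is upper triangular. Its diagonal consists of the bounded numbers $\zeta_j,\bar\zeta_j$. Let $\omega_j=\omega e_j$, $\Xi_j=\Xi e_j$ and $p_j=|\omega_j^*\Xi_j|$. By \eqref{blocks}, the Hermitian matrix $h$ has entries $h_{lj}=-\omega_l^*\Xi_j$ for $l>j$, and $|h_{jj}|=p_j+O(1/N)$. Define
\[
U_j=1-\sum_{l\le j}\omega_l\omega_l^*>0,\qquad e^{\ell_j}=\frac{\det U_{j-1}}{\det U_j}=1+\omega_j^*U_j^{-1}\omega_j .
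\]
Then
\[
\mathcal H=\sum_j\Big(\tfrac14h_{jj}^2+\tfrac12\Xi_j^*U_j\Xi_j+\tfrac12\ell_j\Big).
\]
The Cauchy--Schwarz inequality gives $p_j^2\le(e^{\ell_j}-1)\,\Xi_j^*U_j\Xi_j$. If $\ell_j>0$, then using $\coth x\ge1/x$ we obtain
\[
\tfrac14p_j^2+\tfrac12\Xi_j^*U_j\Xi_j+\tfrac12\ell_j\ge\frac{p_j^2}4\coth\frac{\ell_j}2+\frac{\ell_j}2\ge\frac{p_j^2}{2\ell_j}+\frac{\ell_j}2\ge p_j .
\]
If $\ell_j=0$, then $p_j=0$. In either case $\frac12\Xi_j^*U_j\Xi_j+\frac12\ell_j\ge(p_j-p_j^2/4)_+$. The right side is a $1$-Lipschitz function of $p_j\ge0$, so $p_j$ may be replaced by $|h_{jj}|$ at a cost $O(1/N)$. Summing over $j$ proves \eqref{trace}.

Minus the logarithm of the left side of \eqref{dom} equals
\[
N\mathcal H+\tfrac12NE\tr h-\tfrac12(M+2k+1)\ell .
\]
By \eqref{trace}, $\ell\le2\mathcal H$ and $|E|<2$, this is at least $2\epsilon N\mathcal H-C$ for large $N$. Since $1-\omega\omega^T\ge e^{-\ell}$ and $\ell\ge\|\omega\|^2$,
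\[
e^{2\mathcal H}\ge e^\ell\big(1+e^{-\ell}\|\Xi\|^2\big)\ge1+\|\omega\|^2+\|\Xi\|^2 .
\]
Finally $\|u\|^2+\|uJ\|^2=4s$ by \eqref{uu}, so $\|\omega\|^2+\|\Xi\|^2\ge\epsilon s/N$ for a small enough $\epsilon$. This proves \eqref{dom}.
\end{proof}
\end{appendices}

\end{document}
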